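\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbf T}\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\Hh}{\mathcal H_h}\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title{Exponential dichotomies, quantization and continuity of Lyapunov exponents for analytic quasi-periodic cocycles on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\it
Let $\alpha$ be irrational and let $A$ be an analytic map from the circle to the bounded operators of a complex Banach space. We prove that the Lyapunov exponents of the skew product $(\alpha,A)$ which lie above the essential exponent depend continuously on $(\alpha,A)$, with no hyperbolicity assumption. We also determine all exponential dichotomies of the complexified cocycle in that range: they occur exactly off the corners of a convex piecewise affine function with quantized slopes. This extends to infinite dimension the theory of Avila, Jitomirskaya and Sadel. Continuity in $A$ is also proved for any number of Diophantine frequencies. As a consequence, the collapse of the Lyapunov spectrum of transfer operators found by Gonz\'alez-Tokman and Quas cannot occur under analytic quasi-periodic driving with such frequencies. Likewise, Galerkin approximations of quasi-periodic parabolic equations have the correct exponents in the limit.
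\end{abstract}

\section{Introduction}
Let $X$ be a complex Banach space and put $\T=\R/\Z$. We write
$$S_h=\{z\in\C^d/\Z^d:|\Im z|<h\},$$
and we let $\Hh$ be the space of bounded holomorphic maps $S_h\to\mathcal L(X)$, with the supremum norm. A frequency $\alpha\in\T^d$ and a map $A\in\Hh$ define the cocycle
$$(\alpha,A):(z,v)\mapsto(z+\alpha,A(z)v),$$
whose iterates are given by
$$A_n(z)=A(z+(n-1)\alpha)\cdots A(z).$$
The operators $A(z)$ need not be injective. Typical examples are the time-one maps of parabolic equations with quasi-periodic coefficients and the transfer operators of quasi-periodically driven maps. We want to know whether the growth rates of $A_n$ survive a small perturbation, such as noise or truncation to finitely many modes.

\subsection{Two descriptions of growth}
Each torus $\Im z=y$ is invariant. We call $y$ its \emph{height}.

\subsubsection{Dichotomies}
The cocycle has a \emph{dichotomy at $(y,t)$}, $t\in\R$, if there is a norm continuous family of projections $P(z)$, $\Im z=y$, with ranges $E(z)$, such that:
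\begin{itemize}
\item $A(z)P(z)=P(z+\alpha)A(z)$, and $A(z)$ maps $E(z)$ bijectively onto $E(z+\alpha)$;
\item for some $C,\e>0$ and all $n\ge0$,
$$\|A_n(z)(1-P(z))\|\le Ce^{(t-\e)n},\qquad \|(A_n(z)|_{E(z)})^{-1}\|\le Ce^{-(t+\e)n}.$$
\end{itemize}
The \emph{rank} of the dichotomy is $\dim E(z)$. Dichotomies are robust (see the Appendix), but a given cocycle may have very few of them.

\subsubsection{Lyapunov exponents}
For an operator $T$ between Banach spaces put $D_0(T)=1$ and
$$D_k(T)=\sup\big\{|\det(\varphi_i(Tv_j))_{i,j\le k}|:\ \|\varphi_i\|\le1,\ \|v_j\|\le1\big\},$$
where the $\varphi_i$ are linear functionals. These numbers are submultiplicative (Lemma \ref{basic}), so we may define
$$L^k(y)=\lim_{n\to\infty}\frac1n\int_{\T^d}\log D_k(A_n(x+iy))\,dx .$$
The limit is an infimum, so $L^k$ is upper semicontinuous in $(\alpha,A,y)$. The function $\log D_k(A_n(z))$ is plurisubharmonic. Hence $L^k$ is either convex in $y$ or identically $-\infty$.

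The \emph{Lyapunov exponents} are $L_k=L^k-L^{k-1}$, with $L_k=-\infty$ if $L^k=-\infty$, and with the convention $L_0=+\infty$. They decrease to the \emph{essential exponent}
$$\kappa=\lim_k L_k=\inf_k L^k/k .$$
It too is upper semicontinuous, and is convex in $y$ or identically $-\infty$. If the $A(z)$ are compact then $\kappa=-\infty$ (Section \ref{sec:det}). These are the exponents of the multiplicative ergodic theorem \cite{Th,GQ1,Bl}. We say that there is a \emph{gap at $k$} if $L_k>L_{k+1}$. When no height is mentioned, it is $y=0$.

\subsection{The known situation}
For matrices and one frequency the link between the two descriptions is understood. The following theorem extends work of Bourgain and Jitomirskaya \cite{BJ} and of Avila \cite{Av} on $SL(2)$.

\begin{theo}[Avila, Jitomirskaya, Sadel \cite{AJS}]
Let $X=\C^m$, $d=1$, and let $\alpha$ be irrational. The exponents are continuous at $(\alpha,A)$. The slopes of the finite functions $L^k$ are rational multiples of $2\pi$. A gap at $k$ comes from a dominated splitting if and only if $L^k$ is affine near $y=0$.
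\end{theo}

Duarte and Klein \cite{DK} proved continuity in $A$ for matrices and several Diophantine frequencies. Analyticity matters here: continuity fails in the $C^0$ topology \cite{Bo} and in the $C^\infty$ topology \cite{WY}.

In infinite dimension, stability of the exponents is known for hyperbolic splittings (Crimmins \cite{Cr}; compare Ruelle \cite{Ru}). It is also known for certain random perturbations (Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ}). In general it is false. Gonz\'alez-Tokman and Quas \cite{GQ2} found randomly driven analytic expanding maps whose transfer operators have infinitely many finite exponents, all but one of which become $-\infty$ under arbitrarily small noise. As far as we know, the stability problem was open for analytic quasi-periodic driving as soon as the splitting is not hyperbolic, even for compact operators on Hilbert space. One cannot reduce it to matrices by finite rank approximation, since the convergence of that approximation is the point at issue.

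\section{The main theorems and their corollaries}
For $d=1$ consider the open convex set $\mathcal U=\{(y,t):|y|<h,\ t>\kappa(y)\}$, and on it the finite convex function
$$\Gamma(y,t)=\max_{k\ge0}\big(L^k(y)-kt\big)=\sum_{k\ge1}\big(L_k(y)-t\big)^+ .$$

\begin{theo}[Main theorem A]
Let $d=1$, let $\alpha$ be irrational and let $A\in\Hh$.
\begin{itemize}
\item[i)] Near each point of $\mathcal U$, the function $\Gamma$ is the maximum of finitely many functions $c+2\pi my-kt$, with $c\in\R$, $m,k\in\Z$, $k\ge0$.
\item[ii)] There is a dichotomy at $(y,t)\in\mathcal U$ if and only if $\Gamma$ is affine near $(y,t)$. Its rank is then $-\partial_t\Gamma$.
\end{itemize}
\end{theo}

We call $\alpha$ \emph{Diophantine} if $\operatorname{dist}(\langle\nu,\alpha\rangle,\Z)\ge c|\nu|^{-\tau}$ for some $c,\tau>0$ and all $\nu\in\Z^d\setminus\{0\}$.

\begin{theo}[Main theorem B]
Let $A\in\Hh$, and suppose that $L_k(\alpha,A)>\kappa(\alpha,A)$ or $L_k(\alpha,A)=-\infty$. (For compact operators this holds for every $k$.)
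\begin{itemize}
\item[i)] If $d=1$ and $\alpha$ is irrational, $L_k$ is continuous at $(\alpha,A)$ in $\T\times\Hh$.
\item[ii)] If $d$ is arbitrary and $\alpha$ is Diophantine, $L_k(\alpha,\cdot)$ is continuous at $A$ in $\Hh$.
\end{itemize}
\end{theo}

The hypothesis on $L_k$ cannot be dropped, even for constant cocycles. Indeed Kakutani's weighted shift has positive spectral radius and is a norm limit of nilpotent operators \cite{Ha}.

From \cite{AJS} we take the plan of looking for dichotomies at complex heights and returning to $y=0$ by convexity. Their proofs use orthogonal singular directions and periodic approximations. We replace the first tool by a Banach space form of the avalanche principle of Goldstein and Schlag \cite{GS}, and the second by a count of Riesz mass. For several frequencies we follow the induction on scales of \cite{GS,DK}.

The first corollary gives finite-dimensional invariant bundles with no spectral gap condition on the operators.

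\begin{cor}[Quantization and generic splitting]\label{quant}
Let $d=1$ and let $\alpha$ be irrational.
\begin{itemize}
\item[a)] Where $L_k>\kappa$, the function $L_k(y)$ is piecewise affine. On a piece where this exponent has multiplicity $r$, its slope lies in $\frac{2\pi}r\Z$.
\item[b)] For all $y$ outside a countable set, there is a dichotomy at $(y,t)$ for every $t>\kappa(y)$ which is not an exponent.
\item[c)] Let $\mathcal K$ be the closure in $\Hh$ of the trigonometric polynomials with compact coefficients. For a residual set of $A\in\mathcal K$, every gap at height $0$ carries a dichotomy.
\end{itemize}
\end{cor}
\begin{proof}
a) The graph of the continuous function $L_k$ lies in the corner locus of $\Gamma$, which is locally a finite union of segments. A segment of the graph separates two affine pieces $c+2\pi my-at$ and $c'+2\pi m'y-(a+r)t$. Its slope is therefore $2\pi(m'-m)/r$.

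b) If $L_{k+1}(y)<t<L_k(y)$, then $\Gamma=L^k-kt$ near $(y,t)$. By Theorem A there is a dichotomy unless $y$ is one of the countably many corners of $L^k$.

c) For fixed rational $t$, the set of $A$ with a dichotomy at $(0,t)$ is open by Proposition \ref{app}. It is also dense. Indeed, if $A$ is a polynomial, Theorem A gives arbitrarily small $(y,s)$ such that $e^{-s}A(\cdot+iy)$ belongs to it. Every gap contains a rational number, and by Theorem A a dichotomy at one rate in a gap gives one at all rates in that gap.
\end{proof}

The next corollary applies to real families as well, where dichotomies need not be dense. For matrices the mechanism is Avila's \cite{Av}.

\begin{cor}[Analytic dependence]
Let $d=1$, let $\alpha$ be irrational, and let $p\mapsto A^p\in\Hh$ be real analytic on a manifold. The set where $L_k(A^p)>\kappa(A^p)$ is open, and $L_k(A^p)$ is real analytic on an open dense subset of it.
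\end{cor}
\begin{proof}
Openness follows from Theorem B. Let $a<k\le b$ be the nearest indices at which there are gaps, allowing $a=0$. Gaps persist, so $b-a$ is upper semicontinuous. Hence $a$ and $b$ are locally constant on an open dense set. There $L_k=(L^b-L^a)/(b-a)$, and it suffices to treat $L^j$ for $j\in\{a,b\}$, $j\ge1$.

Let $2\pi\omega(p)$ be the right derivative of $L^j$ at $y=0$. By Theorem A, $\omega$ is an integer. As an infimum of difference quotients it is upper semicontinuous, and by convexity it is locally bounded below. So it is locally constant on an open dense set.

At a point $p_0$ of that set, choose a small $y_1>0$ where there is a dichotomy of rank $j$ and $L^j$ has slope $2\pi\omega$. By Proposition \ref{app}, both facts persist for $p$ near $p_0$, and $L^j(y_1)$ is analytic in $p$. Convexity gives $L^j(0)=L^j(y_1)-2\pi\omega y_1$.
\end{proof}

In the two applications below, either $d=1$ and $\alpha$ is irrational, or $\alpha$ is Diophantine.

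Let $f:\T^d\times\T\to\T$ be real analytic with $\partial_wf(x,w)>1$. Let $\mathcal L_x$ be the transfer operator of $f(x,\cdot)$. We let it act on the Hardy space $X=H^2(\{|\Im w|<r\}/\Z)$, with $r$ small.

\begin{cor}[No collapse for transfer operators]
Let $N_j$ be either convolution with probability measures on $\T$ tending to $\delta_0$, or truncation to the Fourier modes $|\nu|\le j$. Then $L_k(\alpha,N_j\mathcal L)\to L_k(\alpha,\mathcal L)$ for every $k$.
\end{cor}
\begin{proof}
Let $g_x$ be the inverse of a lift of $f(x,\cdot)$, and let $q$ be the degree of $f(x,\cdot)$. On a small complex neighbourhood we have $|\Im g_z(w)|\le\vartheta|\Im w|+C|\Im z|$ with $\vartheta<1$. Choose $r'>r$ and $h>0$ with $\vartheta r'+Ch<r$. Then
$$\mathcal L_z\phi(w)=\sum_{l=0}^{q-1}\phi(g_z(w+l))\,\partial_wg_z(w+l),\qquad z\in S_h,$$
is a bounded holomorphic family of operators from $X$ to the bounded holomorphic functions on $|\Im w|<r'$. That space embeds compactly in $X$. The $N_j$ are contractions of $X$ which tend strongly to the identity. Hence $N_j\mathcal L\to\mathcal L$ in $\Hh$, and Theorem B applies.
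\end{proof}

For example, take the Blaschke products $\zeta\mapsto\zeta(\zeta+a(x))/(1+a(x)\zeta)$ with $a(x)=\frac12\cos2\pi x$. Since $a$ vanishes somewhere, their Lyapunov spectrum is unstable under measurable perturbations \cite[Theorem 5]{GQ2}. By the corollary it is stable under noise and truncation.

Now let $\Delta$ be the Laplacian of a closed Riemannian manifold. Let $B(s,z):H^1\to L^2$ be a bounded family of operators, continuous and $1$-periodic in $s$ and holomorphic in $z\in S_h$. For $\alpha\in\R^d$ consider the equation
$$\partial_su=\Delta u+B(s,x+s\alpha)u .$$

\begin{cor}[Parabolic equations]
Every Lyapunov exponent of this equation on $L^2$ depends continuously on $B$. It is the limit of the corresponding exponents of the Galerkin approximations on the eigenfunctions of $\Delta$.
\end{cor}
\begin{proof}
For $0<s\le1$ we have $\|e^{s\Delta}\|_{L^2\to H^1}\le Cs^{-1/2}$. So the Duhamel series for the time-one map $A(z)$ converges in $\Hh$ and depends continuously on $B$.

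The Galerkin series is obtained by replacing $e^{s\Delta}$ with $\Pi_\mu e^{s\Delta}$, where $\Pi_\mu$ projects on the eigenvalues of $-\Delta$ below $\mu$. For $i=0,1$,
$$\|(1-\Pi_\mu)e^{s\Delta}\|_{L^2\to H^i}\le C\mu^{-1/4}s^{-1/4-i/2}.$$
These singularities are integrable, so the Galerkin maps converge to $A$ in $\Hh$. In particular $A(z)$ is compact, and Theorem B applies.
\end{proof}

The last corollary says that a second independent symmetry rules out non-uniform hyperbolicity.

\begin{cor}[Commuting cocycles]
Let $d=1$ and let $1,\alpha,\beta$ be rationally independent. Suppose $B\in\Hh$ has injective values and $B(z+\alpha)A(z)=A(z+\beta)B(z)$. Then $(\alpha,A)$ has a dichotomy at every $(y,t)\in\mathcal U$ for which $t$ is not an exponent at height $y$.
\end{cor}
\begin{proof}
Consider a dichotomy at a point $(y,t)\in\mathcal U$. The space $E(z)$ consists of the vectors which have a backward orbit of size $O(e^{-tn})$. So $B(z)$ maps $E(z)$ into $E(z+\beta)$, and does so bijectively since the rank is finite.

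Let $\lambda,\mu$ be the determinants of $A,B$ on $E$ in a periodic frame, and let $p,q$ be their winding numbers. We have $\lambda(z+\beta)\mu(z)=\mu(z+\alpha)\lambda(z)$. Taking logarithms and averaging gives $p\beta-q\alpha\in\Z$, so $p=0$. By Proposition \ref{app} and Theorem A, $\partial_y\Gamma=0$ almost everywhere. Thus $\Gamma$ does not depend on $y$, and Theorem A concludes the proof.
\end{proof}

\medskip\noindent{\bf Question:} Does Theorem B ii) hold for every ergodic translation of $\T^d$? Our proof for $d\ge2$ needs the Diophantine condition.

\section{Determinants in Banach spaces}\label{sec:det}
In this section and the next, $c$ denotes constants which depend only on $k$. The space $\C^k$ is Euclidean, so that $D_k(M)=|\det M|$ for a $k\times k$ matrix $M$.

\begin{lemma}\label{basic}
We have $D_k(ST)\le D_k(S)D_k(T)$. If $F$ has rank at most $k$, then
$$D_{k+1}(T)\le(k+1)^2\|T-F\|\,D_k(T).$$
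\end{lemma}
\begin{proof}
We may assume that the vectors $Tv_1,\dots,Tv_k$ are independent. Take an Auerbach basis $e_l$ of their span, and extend the dual basis to functionals $e_l^*$ of norm one. Then
$$\det(\varphi_i(STv_j))=\det(\varphi_i(Se_l))\,\det(e_l^*(Tv_j)),$$
which gives the first inequality.

Given $v_1,\dots,v_{k+1}$ in the unit ball, there is $w=\sum c_jv_j\in\ker F$ with $|c_j|\le1$ and some $c_l=1$. Replacing $v_l$ by $w$ does not change the determinant, and $\|Tw\|\le(k+1)\|T-F\|$. Now expand along that column.
\end{proof}

As a substitute for the singular value decomposition we use the maximal volume approximation known in numerical linear algebra \cite{GT}.

\begin{lemma}\label{cross}
If $D_k(T)>0$, then $T=UMV+R$, where $U:\C^k\to X$, $V:X\to\C^k$, $M\in GL(k,\C)$, and
$$\|U\|,\|V\|\le c,\qquad \|M\|\le c\|T\|,\qquad \tfrac12D_k(T)\le|\det M|\le D_k(T),$$
$$\|M^{-1}\|\le c\,\frac{D_{k-1}(T)}{D_k(T)},\qquad \|R\|\le2\,\frac{D_{k+1}(T)}{D_k(T)} .$$
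Moreover there are $J:\C^k\to X$ and $\Phi:X\to\C^k$, whose columns and rows respectively have norm at most $1$, such that $TJ=UM$, $\Phi U=\mathrm{Id}$ and $\Phi R=0$.
\end{lemma}
\begin{proof}
Choose $J$ and $\Phi$ so that $M=\Phi TJ$ satisfies $|\det M|\ge\frac12D_k(T)$. Put $U=TJM^{-1}$, $V=M^{-1}\Phi T$ and $R=T-UMV$. The three identities are immediate.

Let $\varphi$ and $v$ have norm one. By Cramer's rule, the entries of $\varphi U$ and of $Vv$ have modulus at most $2$. The entries of $M^{-1}$ have modulus at most $2D_{k-1}(T)/D_k(T)$. Finally, Schur's formula gives
$$\varphi(Rv)\,\det M=\det\begin{pmatrix}M&\Phi Tv\\ \varphi TJ&\varphi Tv\end{pmatrix},$$
which bounds $R$.
\end{proof}

Lemma \ref{cross} with $k-1$ in place of $k$, combined with Lemma \ref{basic}, gives $D_{k+1}D_{k-1}\le cD_k^2$. This shows that $L_{k+1}\le L_k$.

\begin{lemma}\label{expand}
Let $T=UMV+R$ with $M\in GL(k,\C)$, $\|U\|,\|V\|\le K$ and $\rho=\|R\|\|M^{-1}\|\le1$. There is $C=C(k,K)$ such that for all operators $S$ and $W$,
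\begin{align*}
D_k(ST)&\le C|\det M|\,\big(D_k(SU)+\rho D_k(S)\big),\\
D_k(TW)&\le C|\det M|\,\big(D_k(VW)+\rho D_k(W)\big),\\
D_{k-1}(T)&\le C|\det M|\,\|M^{-1}\|.
\end{align*}
\end{lemma}
\begin{proof}
In $\det(\varphi_i(STv_j))$ write $Tv_j=UMVv_j+Rv_j$ and expand by multilinearity in the columns. The term with no $R$ is at most $C|\det M|D_k(SU)$.

Consider a term with $l\ge1$ columns $Rv_j$. The exterior product of the remaining vectors $MVv_j\in\C^k$ has norm at most
$$C\|\Lambda^{k-l}M\|\le C|\det M|\,\|M^{-1}\|^l .$$
Expanding it in the standard basis bounds the term by $C|\det M|\rho^lD_k(S)$.

The second inequality follows by expanding the rows instead. The third is the same computation with $k-1$ columns and $S=\mathrm{Id}$.
\end{proof}

\paragraph{Compact cocycles.} We recall why $\kappa=-\infty$ in this case (cf.\ \cite{Bl}). Normalize the volume on each subspace so that its unit ball has volume one. Let $\mathcal V_k(T)^2$ be the largest real Jacobian of $T$ on a subspace of complex dimension $k$. Then $\mathcal V_k$ is submultiplicative, and Auerbach bases show that $c^{-1}D_k\le\mathcal V_k\le cD_k$. So $\mathcal V_k$ can be used to compute $L^k$.

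For each $\e>0$ there is $N$ such that each $A(x+iy)$, $x\in\T^d$, maps the unit ball into a union of $N$ balls of radius $\e$. Therefore $\mathcal V_k(A)^2\le N(2\e)^{2k}$ for all $k$, and $\kappa\le\log2\e$.

\section{Products of operators of almost finite rank}
The following proposition is our avalanche principle. Criteria for domination in Banach spaces of a related kind appear in \cite{BM}.

\begin{prop}\label{AP}
For each $k\ge1$ there is $c_1$ with the following property. Let $(T_j)$ be a bounded sequence in $\mathcal L(X)$, indexed by an interval of $\Z$ with at least two elements. Suppose that $\Lambda>0$, $0<\theta\le1$, $\eta\le\theta^2/c_1$, and that for all $j$
\begin{equation}\label{hyp}
D_k(T_j)\le\Lambda,\qquad D_k(T_{j+1}T_j)\ge\theta\Lambda^2,\qquad D_{k\pm1}(T_j)\le\eta\Lambda .
\end{equation}
\begin{itemize}
\item[i)] If the indices $1,\dots,b$ occur, $b\ge2$, then
$$\Big|\log D_k(T_b\cdots T_1)-\sum_{j=1}^{b-1}\log D_k(T_{j+1}T_j)+\sum_{j=2}^{b-1}\log D_k(T_j)\Big|\le c_1b .$$
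In particular $\frac1b\log D_k(T_b\cdots T_1)\ge\log(\theta\Lambda)-c_1$.
\item[ii)] If the index set is $\Z$, then for each $f\in\ell^1(\Z,X)$ the equation $v_{j+1}=T_jv_j+f_{j+1}$ has a unique solution in $\ell^1(\Z,X)$.
\end{itemize}
\end{prop}
\begin{proof}
Submultiplicativity gives $D_k(T_j)\ge\theta\Lambda$. Write $T_j=U_jM_jV_j+R_j$ as in Lemma \ref{cross}. Then $\|R_j\|,\|M_j^{-1}\|\le\delta:=c\eta/\theta$, and $\delta/\theta$ is as small as we wish if $c_1$ is large.

Put $G_j=V_{j+1}U_j$. Two applications of Lemma \ref{expand} give
$$\theta\Lambda^2\le D_k(T_{j+1}T_j)\le c\,|\det M_{j+1}||\det M_j|\,\big(|\det G_j|+\delta^2\big).$$
Since $\|G_j\|\le c$, it follows that
\begin{equation}\label{G}
|\det G_j|\ge\theta/c,\qquad\|G_j^{-1}\|\le c/\theta .
\end{equation}

i) Fix $i\le b$. Define $W_{i+1}=U_i$ and, for $i<j\le b$,
$$W_{j+1}=T_jW_j(M_jV_jW_j)^{-1}=U_j+R_jW_j(V_jW_j)^{-1}M_j^{-1}.$$
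We claim that $\|W_j-U_{j-1}\|\le\delta$. If this holds for $j$, then $V_jW_j=G_{j-1}(\mathrm{Id}+O(\delta/\theta))$ by \eqref{G}. So $W_{j+1}$ is well defined and $\|W_{j+1}-U_j\|\le c\delta^2/\theta\le\delta$. This proves the claim. It also shows that $|\det V_jW_j|/|\det G_{j-1}|\in[\frac12,2]$. By construction
\begin{equation}\label{W}
T_b\cdots T_{i+1}U_i=W_{b+1}(M_bV_bW_b)\cdots(M_{i+1}V_{i+1}W_{i+1}).
\end{equation}

Set $Q_i=\prod_{j=i}^b|\det M_j|\prod_{j=i}^{b-1}|\det G_j|$. We have $T_iJ_i=U_iM_i$ and $\Phi_bW_{b+1}=\mathrm{Id}$. So \eqref{W} gives
$$D_k(T_b\cdots T_i)\ge|\det(\Phi_bT_b\cdots T_iJ_i)|\ge2^{-(b-i)}Q_i .$$
For the opposite bound let $i<b$ and $S=T_b\cdots T_{i+1}$. By \eqref{W}, $D_k(SU_i)\le c\,2^{b-i}|\det G_i|Q_{i+1}$. Also $\delta^2\le|\det G_i|$. Lemma \ref{expand} now yields
$$D_k(ST_i)\le c\,|\det M_i||\det G_i|\,\big(2^{b-i}Q_{i+1}+D_k(S)\big).$$
By descending induction on $i$, $D_k(T_b\cdots T_i)\le c^{\,b-i+1}Q_i$ with a larger $c$.

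Thus $\log D_k(T_b\cdots T_i)=\log Q_i+O(b-i+1)$. Apply this to the whole product, to consecutive pairs and to single factors. The terms $\log|\det M_j|$ and $\log|\det G_j|$ cancel, and i) follows.

ii) Introduce a second unknown $w\in\ell^1(\Z,\C^k)$ and the system
\begin{align*}
v_{j+1}&=U_jw_j+R_jv_j+f_{j+1},\\
w_j&=G_j^{-1}\big(M_{j+1}^{-1}w_{j+1}-V_{j+1}R_jv_j-V_{j+1}f_{j+1}\big).
\end{align*}
Applying $V_{j+1}$ to the first line shows that the system is equivalent to the original equation together with $w_j=M_jV_jv_j$. Let $K\ge1$ bound the $\|U_j\|$. By \eqref{G}, when $\delta/\theta$ is small the right-hand side is a contraction for the norm $\|v\|+2K\|w\|$.
\end{proof}

\section{Estimates at complex heights}
We begin with the standard uniform upper bound (cf.\ \cite{Fu}). Choose $C\ge0$ with $D_j(A)\le e^C$. Cut $[0,n)$ into blocks of length $m$ and average over the $m$ possible offsets. This gives
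\begin{equation}\label{sub}
\log D_j(A_n(z))\le\frac1m\sum_{i=0}^{n-m}\log D_j(A_m(z+i\alpha))+2Cm,\qquad n\ge m .
\end{equation}

\begin{lemma}\label{upper}
Let the translation by $\alpha$ be minimal. If $L^j$ is finite, then
$$\big(\tfrac1n\log D_j(A_n(z))-L^j(\Im z)\big)^+\to0$$
uniformly on compact subsets of $S_h$. If $L^j=-\infty$, then $\frac1n\log D_j(A_n)\to-\infty$ uniformly on compact subsets.
\end{lemma}
\begin{proof}
Fix $y_0$ and a number $l>L^j(y_0)$. Choose $m$ and $K$ so that the continuous function $\max(\frac1m\log D_j(A_m),-K)$ has mean less than $l$ at height $y_0$. By unique ergodicity and \eqref{sub}, $\frac1n\log D_j(A_n)<l$ for all large $n$, at all heights near $y_0$. Conclude by compactness and the continuity of $L^j$.
\end{proof}

From here to the end of Section \ref{sec:B1}, $d=1$ and $\alpha$ is irrational. We fix $k\ge1$ with $L^k$ finite and put
$$u_n=\tfrac1n\log D_k(A_n).$$
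The mean of $u_n$ at height $y$ is at least $L^k(y)$. With Lemma \ref{upper} this gives
\begin{equation}\label{L1}
u_n(z)\to L^k(\Im z)\quad\text{in }L^1_{\rm loc}(S_h).
\end{equation}

The next lemma plays the role of the Brownian motion argument of \cite{AJS}. It is a case of a known principle: $L^1$ convergence of subharmonic functions is uniform off sets of small Hausdorff content \cite{Az}.

\begin{lemma}\label{heights}
For each compact interval $I\subset(-h,h)$,
$$\int_I\sup_{x\in\T}\big(L^k(y)-u_n(x+iy)\big)^+\,dy\to0 .$$
\end{lemma}
\begin{proof}
By \eqref{L1}, the Riesz measures $\mu_n$ of $u_n$ have mass at most some $K$ on a fixed neighbourhood of $\{\Im z\in I\}$. For small $\delta$, let $u_n^\delta(z)$ be the mean of $u_n$ on the disc of radius $\delta$ about $z$. It is at most the mean on the boundary circle. So Jensen's formula gives, for $z=x+iy$,
$$u_n^\delta(z)-u_n(z)\le\int\log^+\frac\delta{|z-\zeta|}\,d\mu_n(\zeta)\le\int\log^+\frac\delta{|y-\Im\zeta|}\,d\mu_n(\zeta).$$
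The last expression does not depend on $x$, and its integral over $I$ is at most $2K\delta$. By \eqref{L1}, $u_n^\delta$ converges uniformly to the disc mean of $L^k(\Im\,\cdot)$, which is at least $L^k(y)$ by convexity. The upper limit of the integral in the lemma is thus at most $2K\delta$, and $\delta$ is arbitrary.
\end{proof}

Call a height $y$ \emph{good} if $u_{2n}\to L^k(y)$ uniformly on the circle $\Im z=y$, along some sequence of $n$. By Lemmas \ref{upper} and \ref{heights}, almost every height is good.

\begin{prop}\label{good}
Let $y$ be good and $L_{k+1}(y)<t<L_k(y)$. Then there is a dichotomy of rank $k$ at $(y,t)$. Moreover $(\alpha',A')\mapsto L^k(\alpha',A',y)$ is continuous at $(\alpha,A)$.
\end{prop}
\begin{proof}
Put $g=L^k(y)-kt$ and $\gamma=\min(L_k(y)-t,\,t-L_{k+1}(y))$. Then $L^{k\pm1}(y)-(k\pm1)t\le g-\gamma$. Fix $\e<\gamma/9$ and take $n$ large in the given sequence. For $\Im z=y$, the operators $T_j=e^{-tn}A_n(z+jn\alpha)$ satisfy \eqref{hyp} with
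$$\Lambda=e^{(g+\e)n},\qquad\theta=e^{-4\e n},\qquad\eta=e^{-\gamma n}\le\theta^2/c_1 ,$$
and the inequalities are strict. The first and third come from Lemma \ref{upper}, and the second from the goodness of $y$.

Let $\mathcal A_z$ be the operator of the Appendix. Its $n$-th power is a direct sum of $n$ weighted shifts, one for each residue modulo $n$. By Proposition \ref{AP} ii), $e^{tn}$ is not in the spectrum of $\mathcal A_z^n$. So $e^t$ is not in the spectrum of $\mathcal A_z$, and Proposition \ref{app} gives the dichotomy and its rank.

The inequalities \eqref{hyp} involve only $A_n$ and $A_{2n}$ on a compact circle. They therefore persist for $(\alpha',A')$ near $(\alpha,A)$. Proposition \ref{AP} i) then gives
$$L^k(\alpha',A',y)\ge L^k(\alpha,A,y)-3\e-c_1/n .$$
This proves lower semicontinuity, and upper semicontinuity always holds.
\end{proof}

\section{Proof of the main theorem A}
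\paragraph{The slopes.} For almost every $(y,t)\in\mathcal U$, the number $t$ is not an exponent at height $y$, and $y$ is good for every $k$ with $L^k$ finite. At such a point there is a dichotomy: by Proposition \ref{good} if $t<L_1(y)$, and by Lemma \ref{upper} with $P=0$ otherwise.

At any point of $\mathcal U$ with a dichotomy of rank $k$, Proposition \ref{app} shows that $\Gamma=L^k-kt$ nearby, and that this function is affine with gradient in $2\pi\Z\times\Z$. This proves one implication of ii) and the formula for the rank.

On a small disc with closure in $\mathcal U$, the function $\Gamma$ is Lipschitz, so only finitely many such gradients occur. A supporting affine function of a convex function is determined by its gradient. Hence finitely many supporting functions of the required form agree with $\Gamma$ on a dense subset of the disc. Their maximum is $\Gamma$, which proves i).

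\paragraph{A bound on the Riesz mass.} Conversely, suppose that $\Gamma$ is affine near $(y_0,t)$, with $\partial_t\Gamma=-k$. Then for $y$ near $y_0$ we have $L_{k+1}(y)<t<L_k(y)$, and $L^k$ is affine. The case $k=0$ follows from Lemma \ref{upper}. For $k\ge1$ it suffices, by Proposition \ref{good}, to show that $y_0$ is good.

Choose good heights $y_-<y_0<y_+$ inside this interval, and set
$$w_n(z)=\log D_k(A_n(z))-nL^k(\Im z).$$
Since $L^k$ is affine, $w_n$ is subharmonic, and $e^{w_n}$ is locally a supremum of moduli of holomorphic functions.

The mean of $w_n$ at height $y$ is convex in $y$ and non-negative. At $y_\pm$ it is bounded independently of $n$, by Propositions \ref{good} and \ref{app} b). So its slopes are uniformly bounded near $y_0$. The Riesz mass of $w_n$ between two heights is the difference of these slopes divided by $2\pi$. Consequently, in a fixed strip about the circle $\Im z=y_0$, this mass is at most a constant $K$ independent of $n$.

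\paragraph{The height $y_0$ is good.} We show that $w_n/n\to0$ uniformly on that circle. The upper bound is Lemma \ref{upper}. Suppose that $w_n(z_n)\le-3\e n$ for infinitely many $n$, with $\Im z_n=y_0$.

Fix an integer $q>K$. Put $N=n+q$ and $\zeta_j=z_n-j\alpha$ for $0\le j<q$. The product $A_N(\zeta_j)$ consists of $A_n(z_n)$ and $q$ further factors. Hence $w_N(\zeta_j)\le-2\e N$ when $n$ is large. Since $\alpha$ is irrational, there is $r>0$, independent of $n$, such that the discs of radius $r$ about the $\zeta_j$ are disjoint and lie in the strip.

On each disc $w_N\le o(N)$. Apply the Schwarz lemma to each holomorphic function in the supremum defining $e^{w_N}$. We get
$$w_N\le-\e N+o(N)\quad\text{on the circle }|z-\zeta_j|=re^{-\e N}.$$
On the circle $|z-\zeta_j|=r$, the mean of $w_N$ is at least its mean on the disc, which is $o(N)$ by \eqref{L1}. By Jensen's formula, the difference of the two circle means is at most $\e N$ times the Riesz mass of the disc. So each of the $q$ discs has mass at least $1-o(1)$. This contradicts $q>K$, and Theorem A is proved. \qed

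\section{Proof of the main theorem B: one frequency}\label{sec:B1}
\paragraph{Reduction to gaps.} This step is taken from \cite{AJS} and is valid for every $d$. If $L_k=-\infty$, continuity follows from $L_k\le L^k/k$ and upper semicontinuity.

If $L_k>\kappa$, there are indices $a<k\le b$ with $L_{a+1}=\dots=L_b$ and with gaps at $a$ and $b$ (possibly $a=0$). Suppose that $L^a$ and $L^b$ are continuous at the given cocycle. Then $L_{a+1}=L^{a+1}-L^a$ is upper semicontinuous there, and $L_b=L^b-L^{b-1}$ is lower semicontinuous. Since $L_b\le L_k\le L_{a+1}$, the exponent $L_k$ is continuous. It therefore suffices to prove that \emph{$L^k$ is lower semicontinuous when there is a gap at $k$}.

\paragraph{Return to the real circle.} Let $d=1$. The gap persists at small heights. Choose a small good height $y_1>0$ and put $s=2y_1/h$. On a neighbourhood of $(\alpha,A)$ we have $L^k(\alpha',A',h/2)\le C$. By convexity,
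$$L^k(\alpha',A',y_1)\le(1-s)L^k(\alpha',A',0)+sC .$$
Proposition \ref{good} then gives
$$\liminf_{(\alpha',A')\to(\alpha,A)}L^k(\alpha',A',0)\ge\frac{L^k(\alpha,A,y_1)-sC}{1-s}.$$
Letting $y_1\to0$ through good heights proves i). \qed

\section{Proof of the main theorem B: several frequencies}
Let $\alpha$ be Diophantine and suppose that $A$ has a gap at $k$. Multiplying $A$ by a constant, we may assume that $L_{k+1}<0<L_k$. Put $g=L^k(A)$ and choose $\gamma\in(0,1)$ with $L^{k\pm1}(A)\le g-\gamma$.

Lemma \ref{upper} at one large scale and submultiplicativity give a neighbourhood of $A$ and an integer $n_*$ such that, for all $A'$ in that neighbourhood,
\begin{equation}\label{pm}
D_{k\pm1}(A'_n(x))\le e^{(g-\gamma/2)n},\qquad x\in\T^d,\ n\ge n_* .
\end{equation}
From now on $u_n=\frac1n\log D_k(A_n')$, and $\ell_n$ is its mean on $\T^d$. The constants $C,c>0$ do not depend on $A'$ or on the scales.

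\subsection{Facts on plurisubharmonic functions}
We use three standard facts.

(F1) Let $v\le0$ be plurisubharmonic on a ball of radius $4\rho$ in $\C^d$ with real centre. Let $\mathcal B$ be the concentric real ball of radius $\rho$, and suppose $v(x_1)\ge-\epsilon$ for some $x_1\in\mathcal B$. Then
$$|\{x\in\mathcal B:v(x)<-\xi\}|\le C\rho^de^{-c\xi/\epsilon}.$$
This is Cartan's estimate \cite{Le} on each line through $x_1$, integrated in polar coordinates.

(F2) If $u\le C$ on $S_h$ and $\sup_{\T^d}u\ge-C$, then $u$ is bounded in $L^2(\T^d)$ and in $L^1(S_{h/2})$. The first bound follows from (F1) along a chain of balls. The second follows from the compactness of plurisubharmonic functions \cite{Ho}.

(F3) For fixed $n$, $\ell_n$ is continuous at $A$. Indeed $u_n$ converges pointwise as $A'\to A$, hence in $L^1_{\rm loc}$ \cite{Ho}. Its means are convex in $y$, so they converge at every height.

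\subsection{Large deviations}
Let $\sigma\in(0,\frac12]$ be the constant, depending only on $\alpha$, which is fixed in the next proof. Call a pair of integers $(m,n)$ \emph{$\e$-admissible} for $A'$ if
$$|\ell_m-\ell_{4n}|+\frac mn+n^{-\sigma}\le\e,\qquad\ell_m\ge g-\frac\gamma8 .$$

\begin{lemma}\label{LDT}
If $\e$ is small and $(m,n)$ is $\e$-admissible, then $u_n\le\ell_m+C\e$ on $\T^d$, and for $\xi>0$
$$|\{x\in\T^d:u_{2n}(x)<\ell_m-\xi\}|\le Ce^{-c\xi/\e}.$$
\end{lemma}
\begin{proof}
Let $\tilde u\ge u_m$ be the convolution of $u_m$ with a smooth radial bump of radius $\rho$ in $\C^d$. By convexity, the mean of $\tilde u$ at any height $|y|\le4\rho$ is at most $\ell_m+C\rho$. By (F2), the derivatives of $\tilde u$ of any fixed order are bounded by a power of $1/\rho$.

Fourier series and the Diophantine condition show that every Birkhoff sum of $\tilde u(\cdot+iy)$ differs from its mean by at most $C\rho^{-p}$, where $p=p(\alpha)\ge1$. Enlarging $p$, we may also assume that orbit segments of length $C\rho^{-p}$ are $\rho$-dense. Take $\sigma=1/(p+1)$ and $\rho=n^{-\sigma}$, so that $\rho^{-p}=n\rho$. Then \eqref{sub} gives
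\begin{equation}\label{up}
\log D_k(A'_j(z))\le j\ell_m+Cn\e,\qquad 0\le j\le2n,\quad|\Im z|\le4\rho .
\end{equation}
(For $j<m$ this is trivial.) The first assertion follows.

Choose $x$ with $u_{4n}(x)\ge\ell_{4n}$. For $0\le j\le2n$, cut $A'_{4n}(x)$ into three factors of lengths $j$, $2n$ and $2n-j$. Applying \eqref{up} to the outer two, we obtain
$$u_{2n}(x+j\alpha)\ge\ell_m-C\e .$$
These points are $\rho$-dense. Cover $\T^d$ by $O(\rho^{-d})$ balls of radius $\rho$, and apply (F1) to $u_{2n}-\ell_m-C\e$ on each of them.
\end{proof}

\subsection{Induction on scales}
\begin{lemma}\label{step}
Let $\e$ be small and let $(m,n)$ be $\e$-admissible. Put $B=\lceil\e^{-2}\rceil$, $m'=Bn$ and $n'=B^2n$. Then $\ell_{m'}\ge\ell_m-C\e$ and
$$|\ell_{m'}-\ell_{4n'}|+\frac{m'}{n'}+(n')^{-\sigma}\le\frac\e2 .$$
\end{lemma}
\begin{proof}
Take $\xi=\gamma/100$ and $b\in\{B,4B^2\}$. By Lemma \ref{LDT} and \eqref{pm}, the operators $T_j=A'_n(x+(j-1)n\alpha)$, $1\le j\le b$, satisfy \eqref{hyp} with
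$$\Lambda=e^{(\ell_m+\xi)n},\qquad\theta=e^{-4\xi n},\qquad\eta=e^{-3\gamma n/8},$$
for all $x$ outside a set of measure at most $Cbe^{-c/\e}\le\e^4$. Since $n\ge\e^{-1/\sigma}$ is large, $\eta\le\theta^2/c_1$. So Proposition \ref{AP} i) applies to these $x$.

In particular $\sup_{\T^d}u_{bn}\ge-C$. By (F2), the functions $u_n$, $u_{2n}$ and $u_{bn}$ are bounded in $L^2(\T^d)$. Integrate the inequality of Proposition \ref{AP} i), and use Cauchy--Schwarz on the exceptional set. This gives
$$|b\ell_{bn}-2(b-1)\ell_{2n}+(b-2)\ell_n|\le c_1b/n+Cb\e^2 .$$
As $1/n\le\e^2$ and $1/b\le\e^2$, for both values of $b$ we get
$$\ell_{bn}=2\ell_{2n}-\ell_n+O(\e^2).$$
Hence $|\ell_{m'}-\ell_{4n'}|\le C\e^2$. Moreover $m'/n'\le\e^2$ and $(n')^{-\sigma}\le\e^{1+4\sigma}$, which proves the second assertion.

Finally $\ell_m-\e\le\ell_{4n}\le\ell_{2n}\le\ell_n\le\ell_m+C\e$, which proves the first.
\end{proof}

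Now fix a small $\e_0$. Choose $m_0$ large, and then $n_0$ much larger, so that $(m_0,n_0)$ is $\frac{\e_0}2$-admissible for $A$. By (F3), for $A'$ close to $A$ this pair is $\e_0$-admissible and $\ell_{m_0}\ge g-\e_0$.

Iterating Lemma \ref{step} produces $2^{-j}\e_0$-admissible pairs $(m_j,n_j)$ with $\ell_{m_j}\ge g-(1+2C)\e_0$. For small $\e_0$ this bound stays above $g-\gamma/8$, so the iteration never stops. Therefore
$$L^k(A')=\lim_{j\to\infty}\ell_{m_j}\ge L^k(A)-(1+2C)\e_0 .$$
This is the required lower semicontinuity, and Theorem B is proved. \qed

\section{Appendix: dichotomies and resolvents}
Here $d=1$. For $z\in S_h$ let $\mathcal A_z$ act on $\ell^1(\Z,X)$ by
$$(\mathcal A_zv)_{j+1}=A(z+j\alpha)v_j .$$
Part a) below is the classical spectral description of dichotomies \cite{CL}. We include the proof in order to have holomorphic dependence.

\begin{prop}\label{app}
a) There is a dichotomy at $(y,t)$ if and only if $e^t$ is outside the spectrum of $\mathcal A_z$ for all $z$ of height $y$. For fixed $\alpha$ this condition is open in $(y,t,A)$, and $P$ is holomorphic in $(z,A)$.

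b) Suppose in addition that $t>\kappa(y)$. Then the rank $r$ is finite and $L_{r+1}(y)<t<L_r(y)$. Near the circle $\Im z=y$ there is a nowhere vanishing holomorphic function $\lambda$, depending holomorphically on $A$, such that uniformly in $n$ and $z$
$$\log D_r(A_n(z))=\sum_{j=0}^{n-1}\log|\lambda(z+j\alpha)|+O(1).$$
In particular $L^r$ is affine near $y$, and its slope is $-2\pi$ times the winding number of $\lambda$. Also $L^r(y)$ is locally the real part of a holomorphic function of $A$.
\end{prop}
\begin{proof}
a) Given a dichotomy, $e^t-\mathcal A_z$ is inverted by summing the forward series on $\ker P$ and the backward series on $E$.

Conversely, conjugation by $\Theta_s=\operatorname{diag}(e^{ijs})$ multiplies $\mathcal A_z$ by $e^{is}$. So the whole circle of radius $e^t$ is in the resolvent set. The operator $\mathcal A_z$ is holomorphic in $(z,A)$. Hence the same holds for nearby $(y,t,A)$, with uniform bounds on the resolvent.

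Let $\Pi_z$ be the Riesz projection for the part of the spectrum outside that circle. It is holomorphic in $(z,A)$ and commutes with every $\Theta_s$, so it is diagonal. By covariance under the shift, its entries have the form $P(z+j\alpha)$. It commutes with $\mathcal A_z$, which is invertible on its range. The functional calculus gives
$$\|\mathcal A_z^n(1-\Pi_z)\|\le Ce^{(t-\e)n},\qquad\|(\mathcal A_z|_{\operatorname{ran}\Pi_z})^{-n}\|\le Ce^{-(t+\e)n}.$$
Applied to sequences supported at one site, these facts give the dichotomy.

b) Suppose $\dim E(z)\ge j$. On a $j$-dimensional subspace of $E(z)$, the operator $A_n(z)$ expands all vectors by at least $e^{tn}/C$. Hence $L^j(y)\ge jt$. Since $L^j/j\to\kappa<t$, the rank is finite. If $r=0$ take $\lambda=1$, and there is nothing more to prove.

Let $r\ge1$. A holomorphic vector bundle over an annulus is trivial, so $E$ has a holomorphic frame $e(z):\C^r\to E(z)$. Its image under the perturbed projection is a frame for nearby cocycles. Write $A(z)e(z)=e(z+\alpha)m(z)$ and $\lambda=\det m$. Then $A_n(z)=UMV+R$ with
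$$U=e(z+n\alpha),\quad M=m_n(z),\quad V=e(z)^{-1}P(z),\quad R=A_n(z)(1-P(z)).$$
Here $U$ and $V$ are bounded, $\|M^{-1}\|\le Ce^{-(t+\e)n}$ and $\|R\|\le Ce^{(t-\e)n}$.

For large $n$, Lemma \ref{expand} gives $D_r(A_n)\le C|\det M|$. The reverse inequality follows from $M=e(z+n\alpha)^{-1}P(z+n\alpha)A_n(z)e(z)$. This proves the formula for $\log D_r(A_n)$. Lemmas \ref{basic} and \ref{expand} then give
$$D_{r+1}(A_n)\le C\|R\|D_r(A_n),\qquad D_{r-1}(A_n)\le C\|M^{-1}\|D_r(A_n),$$
so that $L_{r+1}(y)<t<L_r(y)$. Finally $L^r(y')=\int_\T\log|\lambda(x+iy')|\,dx$ for $y'$ near $y$, which gives the remaining assertions.
\end{proof}

\end{document}
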